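# The scattering operator determines the nonlinearity: a short proof by Kirchhoff's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Killip and Vişan proved that small-data scattering determines a quintic-type nonlinearity $F(t,x,u)$ in the three-dimensional wave equation, even when $F$ is only measurable in $(t,x)$. Their proof leads to a convolution equation, which they solve with Wiener's Tauberian theorem. We give a short proof with no deconvolution. By Kirchhoff's formula, the value of the Born term at a point is an integral over a light cone, and a radial free wave can be given any profile on that cone. A nearly constant profile reads off the nonlinearity.

## 1. The theorem

Write $z=(t,x)\in\mathbb R\times\mathbb R^3$ and consider
$$(\partial_t^2-\Delta)U=F(z,U),$$
where $F:\mathbb R^4\times\mathbb R\to\mathbb R$ is measurable and satisfies, for all $z,\lambda,\mu$,
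$$F(z,0)=0,\qquad |F(z,\lambda)-F(z,\mu)|\le C\,(|\lambda|^4+|\mu|^4)\,|\lambda-\mu|. \tag{1}$$
The admissible nonlinearities of [HKV] are those that satisfy (1) and are odd in $\lambda$. We do not need oddness.

As in [HKV], let $D_F$ be the set of points that are Lebesgue points of $F(\cdot,q)$ for every rational $q$. Almost every point belongs to $D_F$. Written out, $z_0\in D_F$ means that
$$F(z_0+\varepsilon\,\cdot\,,q)\to F(z_0,q)\quad\text{in }L^1_{\rm loc}(\mathbb R^4)\text{ as }\varepsilon\downarrow0,\text{ for every }q\in\mathbb Q. \tag{2}$$

A *free wave* is a solution of $(\partial_t^2-\Delta)u=0$ for which the conserved norm
$$\|u\|_E=\|(u(t),\partial_tu(t))\|_{\dot H^1\times L^2}$$
is finite. We identify a free wave with its Cauchy data at $t=0$.

Given a small free wave $u$, let $U$ be the nonlinear solution asymptotic to $u$ in $\dot H^1\times L^2$ as $t\to-\infty$. As $t\to+\infty$, $U$ is asymptotic to a free wave $u^+$. The *scattering operator* is $S_F:u\mapsto u^+$. The *wave operator* $W_F:u\mapsto u^+$ is defined in the same way, except that $U$ has the same Cauchy data as $u$ at $t=0$. Both operators are constructed in Step 1 below.

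**Theorem.** *Let $F$ and $\widetilde F$ satisfy (1), and let $z_0=(t_0,x_0)\in D_F\cap D_{\widetilde F}$. Suppose that either*

*(a) $S_F=S_{\widetilde F}$ on a neighbourhood of $0$, or*

*(b) $W_F=W_{\widetilde F}$ on a neighbourhood of $0$, and $t_0\ge0$.*

*Then $F(z_0,\lambda)=\widetilde F(z_0,\lambda)$ for every $\lambda\in\mathbb R$.*

For odd nonlinearities this is the main result of [HKV], their Theorem 1.5, with one necessary correction. The condition $t_0\ge0$ in (b) is omitted there, but the statement is false without it. Indeed, take
$$F(t,x,\lambda)=\mathbf 1_{\{t<0\}}\lambda^5,\qquad \widetilde F=0.$$
Both are admissible. Both equations are linear for $t\ge0$, so $W_F$ and $W_{\widetilde F}$ are the identity. Yet every $z_0$ with $t_0<0$ lies in $D_F\cap D_{\widetilde F}$, and $F(z_0,1)\ne\widetilde F(z_0,1)$.

For time-independent nonlinearities the condition costs nothing, because $D_F$ is then invariant under time translation.

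## 2. Previous work and what is new

Sá Barreto, Uhlmann and Wang [SUW] used microlocal methods to determine smooth defocusing quintic-type nonlinearities $F(u)$ from the scattering operator, under further structural assumptions. Hu, Killip and Vişan [HKV] treated all admissible $F(t,x,u)$. They adapted the deconvolution method that Killip, Murphy and Vişan introduced for Schrödinger equations [KMV1]; see also [KMV2]. To my knowledge, the proof in [HKV] is the only previous proof in this generality.

That proof starts with the Born approximation and concentrates a free wave $u$ at $z_0$. This shows that the operator determines $\iint F(z_0,u)\,u\,dx\,dt$, an integral that mixes all the values taken by $u$. Separating these values takes four further steps:

1. The spacetime distribution function of a particular wave is computed region by region (Lemma 3.1).
2. A convolution equation is derived for a combination of $F$ and $\partial_uF$ (Proposition 3.2).
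3. The Fourier transform of its kernel is shown to have no zeros, by separate estimates at low and high frequencies (Proposition 4.2).
4. Wiener's Tauberian theorem is applied (Theorem 4.1), and an ODE is integrated.

**The new argument removes all four steps.** We evaluate the Born term at one point instead of pairing it with the incoming wave. Only the values of $u$ on one light cone then matter, and we can choose them. This is Step 3 below, which uses only Kirchhoff's formula and dominated convergence. It also gives an explicit reconstruction formula and does not use oddness.

Steps 1 and 2 follow the strategy of [KMV1, HKV], and we prove them in full. In Step 2, dominated convergence replaces the tail estimate and level-set partition of [HKV, Lemma 3.3]. It was used in this way for continuous nonlinearities in [KMV2], and passing to a subsequence extends it to measurable ones.

The wave in Step 3 is the classical radial solution of the characteristic initial value problem. Integrals along characteristics have been used in other inverse problems for nonlinear waves. Sá Barreto and Stefanov [SS] recover smooth odd nonlinearities with compact spatial support by geometric optics and the X-ray transform. Campos, Murphy and Scarpelli [CMS] recover a cubic coefficient in one dimension by using d'Alembert's formula in the Born term. We use no result from any of these papers.

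## 3. Two standard facts

Set
$$X=L^5_tL^{10}_x(\mathbb R\times\mathbb R^3),\qquad N=L^1_tL^2_x(\mathbb R\times\mathbb R^3),\qquad K(t)=\frac{\sin(t|\nabla|)}{|\nabla|}.$$
As usual, $\dot H^1(\mathbb R^3)$ is regarded as a subspace of $L^6$.

**Kirchhoff's formula** [E, §2.4]. For $t\in\mathbb R$ and $\phi\in L^2(\mathbb R^3)$,
$$K(t)\phi(x)=\frac{t}{4\pi}\int_{S^2}\phi(x+t\omega)\,d\omega\qquad\text{for a.e. }x. \tag{3}$$

**The Strichartz estimate** (see [KT]). Every free wave satisfies $\|u\|_X\lesssim\|u\|_E$.

The function $t\mapsto K(t-s)\phi$ is a free wave of norm $\|\phi\|_{L^2}$. Minkowski's inequality therefore gives, for any $a\in[-\infty,\infty)$ and any interval $I$,
$$\Big\|\int_a^tK(t-s)h(s)\,ds\Big\|_X\lesssim\|h\|_N,\qquad \sup_t\Big\|\int_I K(t-s)h(s)\,ds\Big\|_{\dot H^1}\le\|h\|_N. \tag{4}$$

## 4. Proof of the theorem

Put $a=-\infty$ in case (a) and $a=0$ in case (b), and let $u^+$ denote $S_Fu$ or $W_Fu$ accordingly. Fix $z_0\in D_F$ with $t_0\ge a$, and set
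$$f(\lambda)=F(z_0,\lambda).$$
We will compute $f$ from the restriction of $u\mapsto u^+$ to an arbitrarily small neighbourhood of $0$. The procedure does not depend on $F$, so this proves the theorem.

### Step 1. The operators and their Born approximation

Write $F[U](z)=F(z,U(z))$. By (1) and Hölder's inequality,
$$\|F[U]-F[V]\|_N\lesssim\big(\|U\|_X^4+\|V\|_X^4\big)\|U-V\|_X. \tag{5}$$
Let $u$ be a free wave with $\|u\|_E$ small. By (4), (5) and the Strichartz estimate, the right side of Duhamel's equation
$$U(t)=u(t)+\int_a^tK(t-s)F[U](s)\,ds$$
defines a contraction of the ball $\{\|U\|_X\le2\|u\|_X\}$. Its fixed point is the solution $U$ described in Section 1, and
$$\|U-u\|_X\lesssim\|F[U]\|_N\lesssim\|u\|_E^5.$$
The outgoing free wave is
$$u^+(t)=u(t)+\int_a^\infty K(t-s)F[U](s)\,ds.$$
Indeed, the Cauchy data of $U-u^+$ at time $t$ have norm at most $\int_t^\infty\|F[U](s)\|_{L^2}\,ds$, which tends to $0$ as $t\to\infty$.

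By (5), $\|F[U]-F[u]\|_N\lesssim\|u\|_E^9$. Hence (4) gives, uniformly in $t$,
$$\Big\|u^+(t)-u(t)-\int_a^\infty K(t-s)F[u](s)\,ds\Big\|_{\dot H^1}\lesssim\|u\|_E^9. \tag{6}$$

### Step 2. Concentrating at $z_0$

Now let $u$ be a free wave of any size, and set $u_\varepsilon(z)=u((z-z_0)/\varepsilon)$. Then $\|u_\varepsilon\|_E=\varepsilon^{1/2}\|u\|_E$. So for small $\varepsilon>0$ the operator determines the function
$$m_\varepsilon(x)=\varepsilon^{-2}\big(u_\varepsilon-(u_\varepsilon)^+\big)(t_0,x_0+\varepsilon x).$$
We claim that, as $\varepsilon\downarrow0$,
$$m_\varepsilon\longrightarrow m:=\int_b^\infty K(s)f(u(s))\,ds\qquad\text{in }\dot H^1, \tag{7}$$
where $b=\lim_{\varepsilon\downarrow0}(a-t_0)/\varepsilon$. Thus $b=0$ if $t_0=a=0$, and $b=-\infty$ otherwise.

Put $h_\varepsilon(z)=F(z_0+\varepsilon z,u(z))$. Apply (6) to $u_\varepsilon$ at time $t_0$ and rescale, using (3) and $K(-s)=-K(s)$. Since $\|\phi(x_0+\varepsilon\,\cdot)\|_{\dot H^1}=\varepsilon^{-1/2}\|\phi\|_{\dot H^1}$, we obtain
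$$\Big\|m_\varepsilon-\int_{(a-t_0)/\varepsilon}^\infty K(s)h_\varepsilon(s)\,ds\Big\|_{\dot H^1}\lesssim\varepsilon^{-2}\,\varepsilon^{-1/2}\,\varepsilon^{9/2}\|u\|_E^9=\varepsilon^2\|u\|_E^9.$$
By (4), it remains to show that $h_\varepsilon\to f(u)$ in $N$. It suffices to prove this along a subsequence of any given sequence $\varepsilon_n\downarrow0$.

By (2) and a diagonal argument, there is a subsequence along which, for all $z$ outside one null set,
$$F(z_0+\varepsilon_nz,q)\to f(q)\qquad\text{for every }q\in\mathbb Q.$$
By (1), the functions $F(z,\cdot)$ are equicontinuous on bounded intervals. The convergence therefore holds for every real $q$, and in particular for $q=u(z)$. Thus $h_{\varepsilon_n}\to f(u)$ almost everywhere.

Also $|h_\varepsilon|\le C|u|^5$, and $|u|^5\in N$ because $u\in X$. Dominated convergence, first in $x$ and then in $t$, gives $h_{\varepsilon_n}\to f(u)$ in $N$. This proves (7).

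### Step 3. Prescribing the wave on a light cone

Let $p\in C_c^\infty((0,1))$, extended by zero to $\mathbb R$. Define $g\in C_c^\infty((0,2))$ by $g(2s)=s\,p(s)$, and take
$$u(t,x)=\frac{g(t+|x|)-g(t-|x|)}{|x|}=\frac1{2\pi}\int_{S^2}g'(t+\omega\cdot x)\,d\omega.$$
The second expression is a superposition of plane waves, so $u$ is a smooth bounded solution of the wave equation. The first shows that $|u|\lesssim1/|x|$ and that $u=0$ unless $\big||x|-|t|\big|\le2$. Hence $u$ has finite energy and $|u(t,x)|\lesssim(1+|t|)^{-1}$. Since $g(0)=0$, the first expression also gives
$$u(t,x)=\frac{g(2t)}{t}=p(t)\qquad\text{whenever }|x|=|t|>0. \tag{8}$$

By (3) and Fubini's theorem, the limit in (7) is given almost everywhere by
$$m(x)=\frac1{4\pi}\int_b^\infty\!\!\int_{S^2}s\,f\big(u(s,x+s\omega)\big)\,d\omega\,ds.$$
The integrand is continuous. Because $|f(\lambda)|\le C|\lambda|^5$, it is $O((1+|s|)^{-4})$ uniformly in $x$ and $\omega$. So the right side is continuous in $x$.

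An element of $\dot H^1$ has at most one continuous representative, so the operator determines the number $m(0)$. By (8), for either value of $b$,
$$m(0)=\int_0^1s\,f(p(s))\,ds. \tag{9}$$

Finally, fix $\lambda\in\mathbb R$. Choose $p_n\in C_c^\infty((0,1))$ with $|p_n|\le|\lambda|$ and $p_n\to\lambda$ pointwise on $(0,1)$. Let $m^{(n)}$ be the corresponding continuous limits in (7). Bounded convergence in (9) gives
$$\boxed{\,F(z_0,\lambda)=2\lim_{n\to\infty}m^{(n)}(0).\,}$$
The right side depends on $F$ only through the restriction of $S_F$, or of $W_F$, to an arbitrarily small neighbourhood of $0$. Applying the formula to both $F$ and $\widetilde F$ proves the theorem. ∎
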